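\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Loo}{\mathcal{L}_{\omega_1,\omega}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\SAD}{\mathrm{SAD}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\conc}{{}^\frown}

\title[Hjorth's characterization and almost disjoint families]{Hjorth's Cardinal Characterization and Strongly Almost Disjoint Families}
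\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hjorth's proof that every $\aleph_\alpha$ with $\alpha<\omega_1$ is characterized by a complete $\Loo$-sentence uses one of two constructions at each successor step, without telling which. L\"ucke and Souldatos showed that $\ZFC$ does not decide this for the step from $\aleph_1$ to $\aleph_2$.

We settle all steps. The first construction leads from $\kappa$ to $\kappa^+$ if and only if there are $\kappa^+$ subsets of $\kappa$ of size $\kappa$ with pairwise finite intersections. The countable ordinals $\alpha$ for which this holds at $\aleph_\alpha$ form an ordinal $\tau$, and every value $1\leq\tau\leq\omega_1$ can be forced. As an application, we prove in $\ZFC$ that all successor cardinals below $\aleph_{\omega_1}$ are homogeneously characterizable. We also construct, for each $\alpha<\omega_1$, a single complete sentence in which the largest possible size of a distinguished predicate is provably $\aleph_\alpha$.
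\end{abstract}

\maketitle

\section{Introduction}

We study two ways in which a sentence of $\Loo$ can single out a cardinal. All vocabularies are countable, and a sentence is \emph{complete} if it is equivalent to the Scott sentence of a countably infinite structure.

\begin{definition}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item A sentence \emph{characterizes} $\kappa$ if it has a model of size $\kappa$ and no larger model. We say the same of a countable structure if it is true of its Scott sentence.
\item A complete sentence with a unary predicate $X$ characterizes $\kappa$ \emph{homogeneously} if it characterizes $\kappa$, it has a model with $|X|=\kappa$, and every permutation of $X$ in its countable model extends to an automorphism.
\end{enumerate}
\end{definition}

The basic result on the first notion is due to Hjorth.

\begin{theorem}[\cite{Hj}]\label{thm:hjorth}
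Each infinite cardinal below $\aleph_{\omega_1}$ is characterized by a complete $\Loo$-sentence.
\end{theorem}

The successor step of the proof starts from a countable structure $\M$ that characterizes $\kappa$. Hjorth's \emph{first construction} produces a complete sentence $H(\M)$, whose models are called $(\M,\N)$-full structures. This sentence characterizes either $\kappa$ or $\kappa^+$, and in the latter case we say that the construction \emph{succeeds}. If it fails, then a \emph{second construction}, applied to $H(\M)$, gives a sentence characterizing $\kappa^+$.

Hjorth showed that the first construction succeeds for $\kappa=\aleph_0$. Souldatos \cite{So} showed that it fails if $\kappa^{\aleph_0}=\kappa$, and he conjectured that the outcome is in general independent of $\ZFC$. This was confirmed for $\kappa=\aleph_1$ by L\"ucke and Souldatos.

\begin{theorem}[\cite{LS}]\label{thm:LS}
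The first construction succeeds at $\aleph_1$ under the Bounded Proper Forcing Axiom, and also in a proper forcing extension of any model of $\CH$.
\end{theorem}

Their proof passes through a diagonalization principle for functions on $\omega_1$. It leaves open whether the construction can succeed at any larger cardinal, and they point out that the steps beyond $\aleph_\omega$ are not covered by their methods. We show that, at every cardinal, the outcome is governed by a classical statement about almost disjoint sets.

\begin{definition}
For an infinite cardinal $\kappa$, let $\SAD(\kappa)$ state that there are $\kappa^+$ subsets of $\kappa$, each of size $\kappa$, with pairwise finite intersections.
\end{definition}

\begin{theorem}\label{thm:equiv}
If $\M$ is a countable structure that characterizes $\kappa$, then the following are equivalent:
\begin{enumerate}
\item There is an $(\M,\N)$-full structure of size $\kappa^+$.
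\item There is $c:[\kappa^+]^2\to\kappa$ such that, for all distinct $x,y<\kappa^+$, only finitely many $z$ satisfy $c(x,z)=c(y,z)$.
\item $\SAD(\kappa)$ holds.
\end{enumerate}
If these statements hold, then $H(\M)$ characterizes $\kappa^+$ homogeneously. Otherwise it characterizes $\kappa$ homogeneously.
\end{theorem}

In particular, the outcome does not depend on $\M$. The next theorem determines all possible patterns of success and failure below $\aleph_{\omega_1}$.

\begin{theorem}\label{thm:threshold}
Let $\tau=\{\alpha<\omega_1\mid\SAD(\aleph_\alpha)\}$.
\begin{enumerate}
\item $\tau$ is an ordinal with $1\leq\tau\leq\omega_1$ and $\aleph_\tau\leq2^{\aleph_0}$.
\item If $\GCH$ holds and $1\leq\delta\leq\omega_1$, then $\tau=\delta$ holds in a cofinality-preserving forcing extension.
\end{enumerate}
\end{theorem}

So Hjorth's recursion uses the first construction below $\tau$ and the second from $\tau$ on, and the switch can happen anywhere. This proves the independence conjecture at $\aleph_\alpha$ for all $0<\alpha<\omega_1$, including the singular cardinals, and without large cardinals. The fact that there is at most one switch has a consequence in $\ZFC$.

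\begin{corollary}\label{cor:hom}
Let $0<\alpha<\omega_1$. If $\alpha$ is a successor ordinal or $\alpha\geq\tau$, then $\aleph_\alpha$ is homogeneously characterizable.
\end{corollary}

It was known that at least one of $\aleph_\alpha$ and $\aleph_{\alpha+1}$ is homogeneously characterizable \cite{So}, and the case of finite $\alpha$ is treated in \cite{BKL}. Souldatos conjectured in \cite{So} that a characterizable cardinal fails to be homogeneously characterizable exactly when it has countable cofinality. Corollary \ref{cor:hom} proves one implication below $\aleph_{\omega_1}$. It also shows that the other implication fails at $\aleph_\omega$ whenever $2^{\aleph_0}<\aleph_\omega$.

L\"ucke and Souldatos ask in \cite[Section 6]{LS} for \emph{absolute} characterizations, that is, for one sentence for each $\alpha$ that provably characterizes $\aleph_\alpha$. We do not answer this question for infinite successor ordinals $\alpha$. We do answer it for all $\alpha$ if one measures a distinguished predicate instead of the whole model.

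\begin{theorem}\label{thm:absolute}
There are complete sentences $\phi_\alpha$ and $\eta_\alpha$ for $\alpha<\omega_1$, and $\sigma_n$ for $0<n<\omega$, defined from their indices in an absolute way, for which $\ZFC$ proves the following:
\begin{enumerate}
\item The sentence $\phi_\alpha$ has a unary predicate $P$ with $\aleph_0\leq|P|\leq\aleph_\alpha$ in all models, and it has a model of size $\aleph_\alpha$ with $|P|=\aleph_\alpha$.
\item The sentence $\eta_\alpha$ homogeneously characterizes $\aleph_{\alpha+1}$ if $\alpha<\tau$, and $\aleph_\alpha$ otherwise. Hence one of $\eta_\alpha$ and $\eta_{\alpha+1}$ homogeneously characterizes $\aleph_{\alpha+1}$.
\item The sentence $\sigma_n$ homogeneously characterizes $\aleph_n$.
\end{enumerate}
\end{theorem}

The statement of (3) is due to Baldwin, Koerwien and Laskowski \cite{BKL}. Remark \ref{rem:BKL} explains why a recent theorem of Notaro \cite{No} makes a different proof desirable.

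Section \ref{sec:reform} describes the first construction in terms of colored graphs. Sections \ref{sec:principle} and \ref{sec:forcing} prove the two parts of Theorem \ref{thm:threshold}, building on work of Baumgartner \cite{Ba}. Section \ref{sec:coloring} contains the main construction and the proofs of Theorem \ref{thm:equiv} and Corollary \ref{cor:hom}. Theorem \ref{thm:absolute} is proved in Section \ref{sec:absolute}, and Section \ref{sec:conclusion} lists what remains open.

\section{A reformulation}\label{sec:reform}

We phrase Hjorth's definition, which is reproduced in \cite[Section 2]{So}, in notation close to that of \cite{LS}.

Let $C$ and $X$ be infinite sets. A \emph{$(C,X)$-graph} is a set $V$ together with a coloring $c:[V]^2\to C$ and a labeling $r:V\to X$. An \emph{embedding} of such graphs is an injection that preserves colors and labels. The \emph{agreement set} of distinct vertices $x$ and $y$ is
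\[
\A_{x,y}=\{z\in V\setminus\{x,y\}\mid c(x,z)=c(y,z)\}.
\]
A set $a\subseteq V$ is \emph{closed} if $\A_{x,y}\subseteq a$ for all distinct $x,y\in a$. Equivalently, $c(\cdot,z)$ is injective on $a$ for every $z\in V\setminus a$. A closed subset of a closed subgraph is closed.

\begin{definition}
A $(C,X)$-graph $V$ is \emph{full} if the following hold:
\begin{enumerate}
\item[(F1)] Every finite subset of $V$ is contained in a finite closed set.
\item[(F2)] If $a\subseteq V$ is finite and closed, and $d$ is a finite $(C,X)$-graph that has $a$ as a closed subgraph, then the identity on $a$ extends to an embedding of $d$ into $V$ with closed range.
\end{enumerate}
\end{definition}

The following facts are known from \cite{Hj,So,LS}.

\begin{lemma}\label{lem:basic}
Let $C$ and $X$ be infinite sets.
\begin{enumerate}
\item Any two countable full $(C,X)$-graphs are isomorphic.
\item If $V$ is a full $(C,X)$-graph, then $|C|+|X|\leq|V|\leq|C|^+$.
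\item If $|C|\leq\kappa<|V|$ and $c:[V]^2\to C$ has finite agreement sets, then $\SAD(\kappa)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The isomorphisms between finite closed subgraphs form a back-and-forth system.

(2) By (F2) with $a=\emptyset$, the maps $c$ and $r$ are onto. Suppose that $|V|>|C|^+$ and fix $W\subseteq V$ of size $|C|^+$. Some vertex $z$ lies outside $W$ and outside the finite sets $\A_{x,y}$ for $x,y\in W$. Then $c(\cdot,z)$ injects $W$ into $C$, which is impossible.

(3) Fix $W\subseteq V$ of size $\kappa$. For $y\in V\setminus W$, the graphs of the functions $c(\cdot,y)\restriction W$ are subsets of $W\times C$ of size $\kappa$ with pairwise finite intersections.
\end{proof}

Fullness is expressible in $\Loo$, with $C$, $X$ and $V$ as predicates. For a countable structure $\M$, the sentence $H(\M)$ describes three disjoint parts: a model $M$ of the Scott sentence of $\M$, an infinite set $X$ with no structure, and a full $(M,X)$-graph. Up to definable predicates that list the agreement sets, its models are Hjorth's $(\M,\N)$-full structures, with $X$ in the role of $\N$.

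By Lemma \ref{lem:basic}(1), given two countable models of $H(\M)$, any isomorphism of their $M$-parts and any bijection of their $X$-parts extend together to an isomorphism. Models exist by \cite{Hj} or by Theorem \ref{thm:coloring} below. So $H(\M)$ is complete, and every permutation of $X$ in its countable model extends to an automorphism.

\section{An almost disjointness principle}\label{sec:principle}

Almost disjoint families can be moved to smaller cardinals by pigeonhole arguments of the kind used in \cite{Ba}. Below $\aleph_{\omega_1}$, where all singular cardinals have countable cofinality, this is always possible.

\begin{lemma}\label{lem:down}
Assume $\SAD(\kappa)$, where $\aleph_0<\kappa<\aleph_{\omega_1}$. Then for every infinite cardinal $\mu\leq\kappa$ there are $\kappa^+$ subsets of $\mu$ of size $\mu$ with pairwise finite intersections.
\end{lemma}

\begin{proof}
First let $\mu$ be regular and uncountable. Let $\nu$ be the least cardinal that has $\kappa^+$ subsets of size $\mu$ with pairwise finite intersections, so that $\mu\leq\nu\leq\kappa$. Suppose that $\nu>\mu$. Since $\nu$ is regular or has countable cofinality, each of these sets meets some ordinal $\beta<\nu$ in a set of size $\mu$. The same $\beta$ works for $\kappa^+$ of them, contradicting the minimality of $\nu$.

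Next let $\mu=\omega$. Each set in the family just obtained on $\omega_1$ has infinite intersection with some countable ordinal, and the same ordinal works for $\kappa^+$ of them. This gives an almost disjoint family $\langle a_\xi\mid\xi<\kappa^+\rangle$ of infinite subsets of $\omega$.

Finally let $\mu$ be the supremum of an increasing sequence of uncountable regular cardinals $\mu_n$, and let $\langle A^n_\xi\mid\xi<\kappa^+\rangle$ be a family as above on $\mu_n$. The sets $\bigcup_{n\in a_\xi}\{n\}\times A^n_\xi$ are subsets of $\omega\times\mu$ of size $\mu$ with pairwise finite intersections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(1)]
The statement $\SAD(\aleph_0)$ is classical. If $0<\alpha\in\tau$, then Lemma \ref{lem:down} shows that $\alpha\subseteq\tau$ and that $2^{\aleph_0}>\aleph_\alpha$.
\end{proof}

\begin{remark}
The diagonalization principle of \cite{LS} implies that for any $\aleph_1$ functions from $\omega_1$ to $\omega_1$, some function agrees with each of them only finitely often. As shown in \cite[Section 3]{LS}, this yields $\SAD(\aleph_1)$.

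The converse fails. Over a model of $\SAD(\aleph_1)$, add Cohen functions $f_{\beta,\gamma}:\omega\to\beta$ for $\omega\leq\beta<\omega_1$ and $\gamma<\omega_1$. This preserves $\SAD(\aleph_1)$. Every $g:\omega\to\omega_1$ in the extension is bounded and is added by countably many of these functions, so it agrees infinitely often with one of the others.
\end{remark}

\section{Forcing the threshold}\label{sec:forcing}

We prove Theorem \ref{thm:threshold}(2) with a version of Baumgartner's thinning-out forcing \cite[Section 6]{Ba}; see \cite{SW} for a related version. The fact that such forcings add strongly almost disjoint families and preserve cardinals is due to Baumgartner. We give the whole argument, because we also need an upper bound for $\tau$.

Assume $\GCH$ and fix $1\leq\delta\leq\omega_1$. Set $\lambda=\aleph_\delta$ and let $R$ be the set of infinite regular cardinals below $\lambda$. Each element of $R$ has only countably many predecessors in $R$. For $\nu\in R$, set $Z_\nu=\{\nu\}\times\nu$ and $Z_{\geq\nu}=\bigcup\{Z_\rho\mid\nu\leq\rho\in R\}$.

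\begin{definition}
A condition in $\PP$ is a sequence $p=\langle p_\nu\mid\nu\in R\rangle$ of triples $p_\nu=\langle I^p_\nu,D^p_\nu,E^p_\nu\rangle$ such that:
\begin{enumerate}
\item[(P1)] $I^p_\nu\subseteq\lambda$ and $D^p_\nu\subseteq Z_{\geq\nu}$ have size less than $\nu$, and $E^p_\nu\subseteq I^p_\nu\times D^p_\nu$.
\item[(P2)] If $\nu<\rho$, $(\xi,x)\in E^p_\nu$ and $x\in Z_{\geq\rho}$, then $(\xi,x)\in E^p_\rho$.
\end{enumerate}
We let $q\leq p$ if the following hold for all $\nu\in R$:
\begin{enumerate}
\item[(O1)] $I^p_\nu\subseteq I^q_\nu$, $D^p_\nu\subseteq D^q_\nu$ and $E^q_\nu\cap(I^p_\nu\times D^p_\nu)=E^p_\nu$.
\item[(O2)] For each $x\in D^q_\nu\setminus D^p_\nu$, at most one $\xi\in I^p_\nu$ satisfies $(\xi,x)\in E^q_\nu$.
\end{enumerate}
\end{definition}

Enlarging the sets $I_\nu$ and $D_\nu$ as allowed by (P1), without changing any $E_\nu$, always gives a stronger condition.

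For $\mu\in R$, write $p^{\leq\mu}$ and $p^{>\mu}$ for the lower and the upper part of $p$. The upper parts, ordered by (O1) and (O2), form a partial order $\PP^{>\mu}$. In it, the coordinatewise union of a decreasing sequence of length at most $\mu$ is a lower bound. If $v\leq p^{>\mu}$, then $p^{\leq\mu}\conc v$ is a condition below $p$.

\begin{lemma}\label{lem:master}
Let $\mu\in R$ and let $\theta$ be a large regular cardinal. Let $N\prec\mathrm{H}(\theta)$ have size $\mu$, be closed under sequences of length less than $\mu$, and satisfy $(\mu+1)\cup\{\lambda,\PP\}\subseteq N$. Then every $p\in\PP\cap N$ has an extension $q$ such that, for each dense open $\Delta\subseteq\PP$ in $N$, the set
\[
\{t\in\Delta\cap N\mid q^{>\mu}\leq t^{>\mu}\}
\]
is predense below $q$.
\end{lemma}

\begin{proof}
Choose a decreasing sequence $\langle u_j\mid j<\mu\rangle$ in $\PP^{>\mu}\cap N$ that starts with $p^{>\mu}$ and meets all dense open subsets of $\PP^{>\mu}$ in $N$. Let $u$ be its union and set $q=p^{\leq\mu}\conc u$. If $\mu^+\in R$, then
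\begin{equation}\label{eq:u}
\lambda\cap N\subseteq I^u_{\mu^+}\quad\text{and}\quad D^u_{\mu^+}\subseteq N.
\end{equation}
The first inclusion holds by density. The second holds because each $D^{u_j}_{\mu^+}$ is an element of $N$ of size at most $\mu$.

Fix $\Delta$ and $r\leq q$. Let $s$ be obtained from $r^{\leq\mu}$ by intersecting all components with $N$. The closure of $N$ gives $s\in N$. By density, there is $j$ such that $I^s_\nu\subseteq I^{u_j}_\rho$ and $D^s_\nu\cap Z_{\geq\rho}\subseteq D^{u_j}_\rho$ whenever $\nu\leq\mu<\rho$. Since $r$ satisfies (P2) and $r^{>\mu}\leq u_j$, it follows that $s\conc u_j$ is a condition.

Consider the set of all $v\in\PP^{>\mu}$ that are incompatible with $u_j$, or lie below $t^{>\mu}$ for some $t\in\Delta$ with $t\leq s\conc u_j$. This set is dense open and belongs to $N$, so it contains some $u_k$. By elementarity, there is $t\in\Delta\cap N$ with $t\leq s\conc u_j$ and $u\leq t^{>\mu}$. For $\nu\leq\mu$, the sets $I^t_\nu$ and $D^t_\nu$ are contained in $N$.

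Let $w^{>\mu}=r^{>\mu}$, and let $w_\nu$ be the coordinatewise union of $r_\nu$ and $t_\nu$ for $\nu\leq\mu$. Then $w$ is a condition, because $r^{>\mu}\leq t^{>\mu}$. We show that $w$ extends both $r$ and $t$. Only the levels $\nu\leq\mu$ need to be checked. Clause (O1) holds since the rectangles $I^r_\nu\times D^r_\nu$ and $I^t_\nu\times D^t_\nu$ intersect in $I^s_\nu\times D^s_\nu$, where both $E^r_\nu$ and $E^t_\nu$ agree with $E^s_\nu$.

For (O2), first let $x\in D^t_\nu\setminus D^r_\nu$. If $\xi\in I^r_\nu$ and $(\xi,x)\in E^w_\nu$, then $\xi\in I^s_\nu$ and $(\xi,x)\in E^t_\nu$. There is at most one such $\xi$, because $x\notin D^s_\nu$ and $t\leq s\conc u_j$.

Now let $x\in D^r_\nu\setminus D^t_\nu$. Then $x\notin N$. Since $Z_\rho\subseteq N$ for all $\rho\leq\mu$, we get $\mu^+\in R$ and $x\in Z_{\geq\mu^+}$. If $\xi\in I^t_\nu$ and $(\xi,x)\in E^w_\nu$, then $(\xi,x)\in E^r_\nu$, and hence $(\xi,x)\in E^r_{\mu^+}$ by (P2). By \eqref{eq:u}, we have $\xi\in I^u_{\mu^+}$ and $x\notin D^u_{\mu^+}$. There is at most one such $\xi$, because $r^{>\mu}\leq u$.
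\end{proof}

\begin{corollary}
Forcing with $\PP$ preserves cofinalities.
\end{corollary}

\begin{proof}
By $\GCH$, models as in Lemma \ref{lem:master} exist for all $\mu\in R$. If $N$ contains a name for a function from $\mu$ to the ordinals, then $q$ forces its range to be contained in $N$. So no regular cardinal acquires a smaller cofinality that lies below $\lambda$.

We have $|\PP|\leq\lambda$ if $\lambda$ is regular, and $|\PP|\leq\lambda^+$ if $\lambda$ is singular. In both cases, a regular cardinal that acquired a smaller cofinality of at least $\lambda$ would be larger than $|\PP|$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(2)]
Let $G$ be $\PP$-generic. For $\xi<\lambda$, set
\[
A_\xi=\{x\mid(\xi,x)\in E^p_\omega\text{ for some }p\in G\}.
\]
If $\xi\neq\zeta$, then some $p\in G$ has $\xi,\zeta\in I^p_\omega$, and (O2) shows that $A_\xi\cap A_\zeta$ is contained in the finite set $D^p_\omega$.

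Given a condition $p$ and $\mu\in R$, the set $\bigcup_{\nu\leq\mu}D^p_\nu$ has size less than $\mu$. For any $x\in Z_\mu$ outside this set, adding $\xi$, $x$ and $(\xi,x)$ to all levels $\nu\leq\mu$ gives a stronger condition. By density, $A_\xi\cap Z_\mu$ has size $\mu$. So for each infinite cardinal $\kappa<\lambda$, the traces of the sets $A_\xi$ on $\bigcup\{Z_\mu\mid\mu\in R,\ \mu\leq\kappa\}$ witness $\SAD(\kappa)$. Thus $\tau\geq\delta$, and we are done if $\delta=\omega_1$.

Let $\delta<\omega_1$. In the ground model, write $\{p_\omega\mid p\in\PP\}=\bigcup_{n<\omega}Q_n$ with $|Q_n|^{\aleph_0}\leq\lambda$. If $\delta$ is a successor, each $Q_n$ can be the whole set. Otherwise choose pieces of size less than $\lambda$. Let $\mathcal{Y}$ consist of the countable ground model sets that are contained in some $\omega_1\times Q_n$. Then $|\mathcal{Y}|\leq\lambda$. For $Y\in\mathcal{Y}$, set
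\[
Y^G=\{\gamma<\omega_1\mid(\gamma,t_\omega)\in Y\text{ for some }t\in G\}.
\]
We show that every uncountable subset of $\omega_1$ in the extension contains an infinite set of the form $Y^G$.

Let $p$ force that $\dot A\subseteq\omega_1$ is uncountable. Call $t$ an \emph{$n$-witness} for $\gamma$ if $t_\omega\in Q_n$ and $t\Vdash\gamma\in\dot A$. After strengthening $p$, we may fix $n$ such that $p$ forces infinitely many ordinals to have $n$-witnesses in the generic filter. For $k<\omega$, let $\Delta_k$ be the dense open set of conditions that are incompatible with $p$ or lie below $n$-witnesses for $k$ different ordinals. Apply Lemma \ref{lem:master} with $\mu=\omega$ and $p,\dot A,Q_n\in N$ to get $q\leq p$, and set
\[
Y=\{(\gamma,t_\omega)\mid\gamma,t\in N,\ t\text{ is an $n$-witness for }\gamma,\ q^{>\omega}\leq t^{>\omega}\}.
\]
Suppose that $q\in G$. If $t$ is as in the definition of $Y$ and $t'\in G$ has $t'_\omega=t_\omega$, then every common extension of $q$ and $t'$ extends $t$. Hence $Y^G\subseteq\dot A^G$. For each $k$, the filter $G$ contains some $t\in\Delta_k\cap N$ with $q^{>\omega}\leq t^{>\omega}$. The $k$ witnesses above $t$ can be found in $N$, so $|Y^G|\geq k$. Thus $Y^G$ is infinite.

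It follows that, in the extension, a family of uncountable subsets of $\omega_1$ with pairwise finite intersections has size at most $\lambda$. By Lemma \ref{lem:down}, $\SAD(\lambda)$ fails, and so $\tau=\delta$.
\end{proof}

\section{The coloring}\label{sec:coloring}

As in \cite[Section 5]{LS}, we build a full graph by adding finitely many vertices at a time. The new point is the choice of colors. It places every unplanned agreement of two vertices below both of them, so that (F1) follows from well-foundedness and need not be maintained during the construction.

\begin{theorem}\label{thm:coloring}
Let $|C|=\kappa$ be infinite. Suppose that either $\lambda=\kappa$, or $\lambda=\kappa^+$ and $\SAD(\kappa)$ holds. Then for every infinite set $X$ with $|X|\leq\lambda$ there is a full $(C,X)$-graph of size $\lambda$.
\end{theorem}

\begin{proof}
Fix subsets $A_z$ of $C$ of size $\kappa$, for $z\in\lambda\times\omega$, with pairwise finite intersections. If $\lambda=\kappa$, they can be taken to be disjoint. The vertices will be elements of $\lambda\times\omega$, and the \emph{height} $\hgt(z)$ of a vertex is its first coordinate.

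A \emph{task} is a pair $(a,d)$, where $d$ is a finite $(C,X)$-graph and $a\subseteq\lambda\times\omega$ is a closed subset of $d$. Up to isomorphism over $a$, there are $\lambda$ tasks. List them as $\langle(a_\xi,d_\xi)\mid\xi<\lambda\rangle$, each one $\lambda$ times.

We define a continuous increasing chain of $(C,X)$-graphs $V_\xi\subseteq\xi\times\omega$ for $\xi\leq\lambda$. Suppose that $V_\xi$ is given. If the graph that $d_\xi$ induces on $a_\xi$ is not a closed subgraph of $V_\xi$, replace the task by $(\emptyset,\emptyset)$. Rename vertices so that $B_\xi=d_\xi\setminus a_\xi$ is contained in $\{\xi\}\times\omega$. Set $V_{\xi+1}=V_\xi\cup B_\xi$ and use the given colors and labels on $d_\xi$. For a vertex $x$, write $d_x=d_{\hgt(x)}$ and let $K_x$ be the finite set of colors that occur in $d_x$.

It remains to color the pairs $(x,z)$ with $x\in V_\xi\setminus a_\xi$ and $z\in B_\xi$, which we call \emph{free}. There are at most $\kappa$ of them. By a recursion of length at most $\kappa$, give them pairwise distinct colors such that
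\begin{equation}\label{eq:free}
c(x,z)\in A_z\setminus\bigl(A_x\cup K_x\cup K_z\cup\{c(x,y)\mid y\in a_\xi\}\bigr).
\end{equation}
This is possible, because only finitely many elements of $A_z$ are excluded in \eqref{eq:free}. Finally, set $V=V_\lambda$. This graph has size $\lambda$.

\begin{claim}\label{cl:closed}
For all $\xi<\lambda$, the sets $V_\xi$ and $d_\xi$ are closed in $V$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $z\in B_\xi$. Since $a_\xi$ is closed in $d_\xi$, the map $c(\cdot,z)$ is injective on $a_\xi$, where it takes values in $K_z$. On $V_\xi\setminus a_\xi$ it is injective and avoids $K_z$. So it is injective on $V_\xi$. As this holds at every stage, all the sets $V_\xi$ are closed in $V$.

Now let $x\in V_\xi\setminus a_\xi$. The map $c(x,\cdot)$ is injective on $a_\xi$, since $a_\xi$ is closed in $V_\xi$. On $B_\xi$ it is injective and, by \eqref{eq:free}, avoids its values on $a_\xi$. So $d_\xi$ is closed in $V_{\xi+1}$, and hence in $V$.
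\end{proof}

Given $a$ and $d$ as in (F2), the task $(a,d)$ is listed at some stage $\xi$ with $a\subseteq V_\xi$, and it is carried out there. So (F2) follows from Claim \ref{cl:closed}.

\begin{claim}\label{cl:below}
If $y\neq z$ and $\hgt(y)\leq\hgt(z)$, then $\A_{y,z}\setminus(d_y\cup d_z)$ is a finite set of vertices of height less than $\hgt(y)$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $y\in d_z$, then $\A_{y,z}\subseteq d_z$ by Claim \ref{cl:closed}. So assume that $\hgt(y)<\hgt(z)=\xi$, and let $x\in\A_{y,z}\setminus(d_y\cup d_z)$. Since $V_{\xi+1}$ is closed and $x\notin d_z$, the pair $(x,z)$ is free. Hence
\[
c(x,y)=c(x,z)\in A_z\setminus(A_x\cup K_x).
\]
If $\hgt(y)<\hgt(x)$, then either $y\in d_x$ and $c(x,y)\in K_x$, or $(y,x)$ is free and $c(x,y)\in A_x$. Both are impossible. Since $x\notin d_y$, we conclude that $\hgt(x)<\hgt(y)$ and that $(x,y)$ is free. Thus $c(x,z)$ lies in the finite set $A_y\cap A_z$. As $c(\cdot,z)$ is injective on $V_\xi$, there are only finitely many such $x$.
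\end{proof}

To prove (F1), call a finite set $b\subseteq V$ \emph{$\xi$-closed} if it contains $d_y$ for all $y\in b$ of height at least $\xi$, and contains $\A_{y,z}$ for all distinct $y,z\in b$ of height at least $\xi$. Every finite set is $\lambda$-closed. Given a finite $a\subseteq V$, let $\xi$ be least such that some finite $b\supseteq a$ is $\xi$-closed.

Suppose that $b$ has elements of height less than $\xi$, and let $\zeta$ be the largest such height. Set $b'=b\cup d_\zeta$. Let $b''$ be the union of $b'$ and the sets $\A_{y,z}$ for distinct $y,z\in b'$ of height at least $\zeta$. If both heights are at least $\xi$, then $\A_{y,z}\subseteq b$. Otherwise the smaller height is $\zeta$, and $d_y\cup d_z\subseteq b'$. By Claim \ref{cl:below}, $b''\setminus b'$ is therefore a finite set of vertices of height less than $\zeta$. So $b''$ is $\zeta$-closed, contradicting the choice of $\xi$. Hence all elements of $b$ have height at least $\xi$, and $b$ is closed.
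\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
In a model of $H(\M)$ we have $|M|\leq\kappa$. By Lemma \ref{lem:basic}(2), the size of the model is $|V|$, and $|V|\leq\kappa^+$. So (1) implies (2), and (2) implies (3) by Lemma \ref{lem:basic}(3).

Let $M$ be a model of the Scott sentence of $\M$ of size $\kappa$. If (3) holds, then Theorem \ref{thm:coloring} gives a model of $H(\M)$ with $|X|=\kappa^+$, and (1) follows. If (3) fails, then $H(\M)$ has no model of size $\kappa^+$, while Theorem \ref{thm:coloring} gives a model with $|X|=\kappa$. The condition on permutations of $X$ was verified in Section \ref{sec:reform}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
By Theorem \ref{thm:hjorth}, choose countable structures $\M_\beta$ that characterize $\aleph_\beta$. If $\alpha\geq\tau$, then $H(\M_\alpha)$ characterizes $\aleph_\alpha$ homogeneously. If $\alpha=\beta+1<\tau$, then $\beta<\tau$, and so $H(\M_\beta)$ does.
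\end{proof}

\section{Absolute characterizations}\label{sec:absolute}

We will use two kinds of \emph{systems} over a fixed base structure. Each consists of a set $V$ and of functions that assign elements or finite subsets of the base to tuples from $V$, subject to a universal axiom. So every subset of $V$ carries an induced system.

A system is \emph{rich} if, for each finite $a\subseteq V$, every system on a set $a\cup\{z\}$ that extends the induced system on $a$ embeds into $V$ over $a$ and over the base. Richness is expressible in $\Loo$. By back-and-forth, any two countable rich systems of the same kind over a countable base are isomorphic over that base.

To build a rich system on a regular uncountable cardinal $\lambda$, over a base of size $\lambda$, we list all finite systems on sets $a\cup\{z\}$ with $a\subseteq\lambda$, each one cofinally often. At stage $z<\lambda$ we add the vertex $z$. We are then given a finite set $a_z\subseteq z$ and a system on $d_z=a_z\cup\{z\}$ that agrees on $a_z$ with what has been defined. If the listed system does not fit, we use one with $a_z=\emptyset$. It remains to define the functions on the other tuples from $z+1$ that involve $z$.

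\subsection*{Bounding a linear order}

Hjorth's second construction bounds the initial segments of a linear order, and it may overshoot by one cardinal. The following systems prevent this. They impose the finite agreement condition in one direction only, which makes almost disjoint families unnecessary.

\begin{definition}
Let $P$ be an infinite set and let $\Lambda$ be a linear order. A \emph{directed system} over $(P,\Lambda)$ consists of a set $V$, maps $r:V\to\Lambda$ and $F:[V]^2\to[\Lambda]^{<\omega}$, and colors $c(v,w)\in P$ for all $v,w\in V$ with $r(v)<r(w)$, such that:
\begin{enumerate}
\item[(D)] If $r(v)$ and $r(v')$ are distinct and below $r(w)$, and $c(v,w)=c(v',w)$, then $r(w)\in F(v,v')$.
\end{enumerate}
\end{definition}

We write $\Lambda_{<y}$ for the set of predecessors of $y$ in $\Lambda$.

\begin{lemma}\label{lem:directed}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
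\item If $|P|\leq\kappa$, all $\Lambda_{<y}$ have size at most $\kappa^+$, and there is a rich directed system over $(P,\Lambda)$, then $|\Lambda|\leq\kappa^+$.
\item If $|P|=\kappa$, $|\Lambda|=\kappa^+$ and all $\Lambda_{<y}$ have size at most $\kappa$, then there is a rich directed system of size $\kappa^+$ over $(P,\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By richness, $r$ is onto. Suppose that $|\Lambda|>\kappa^+$. Fix $Y\subseteq\Lambda$ of size $\kappa^+$ and vertices $v_y$ with $r(v_y)=y$ for $y\in Y$. The downward closure of $Y$ has size $\kappa^+$. So there is a vertex $w$ such that $r(w)$ lies above $Y$ and outside all the sets $F(v_y,v_{y'})$. By (D), the map $y\mapsto c(v_y,w)$ injects $Y$ into $P$, a contradiction.

(2) We follow the scheme above with $\lambda=\kappa^+$. At stage $z$, choose an injection $e_z:\Lambda_{<r(z)}\times\omega\to P$ whose range avoids the finitely many colors that occur in $d_z$. For $v\in z\setminus a_z$, proceed as follows:
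\begin{itemize}
\item Set $F(v,z)=r[a_v\cup a_z]$.
\item If $r(v)<r(z)$, set $c(v,z)=e_z(r(v),0)$.
\item If $r(z)<r(v)$, set $c(z,v)=e_v(r(z),i)$, with $i<\omega$ chosen so that this color differs from every defined $c(u,v)$ with $u\in a_z$.
\end{itemize}
Let $v,v',w$ satisfy the hypothesis of (D). By symmetry, we may assume that $v$ was added before $v'$. There is nothing to prove if all three vertices lie in one set $d_z$.

First suppose that $w\notin a_v\cup a_{v'}$. If $v\in a_w$, then $c(v,w)$ lies outside the range of $e_w$. Otherwise it lies in $e_w[\{r(v)\}\times\omega]$. The same holds for $v'$. Since the two colors are equal and $r(v)\neq r(v')$, we get $v,v'\in a_w$, so all three vertices lie in $d_w$.

Now suppose that $w\in a_v\cup a_{v'}$. If $v\notin a_{v'}$, then $r(w)\in F(v,v')$ by definition. If $v,w\in a_{v'}$, then all three vertices lie in $d_{v'}$. In the remaining case, $v\in a_{v'}$ and $w\in a_v\setminus a_{v'}$. Then $w$ was added before $v'$, and $c(v',w)$ was chosen to differ from $c(v,w)$. So this case does not occur.
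\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absolute}(1) and (2)]
Let $\phi_0$ state that the universe, which we call $P$, consists of the distinct constants $c_n$ for $n<\omega$. For limit $\alpha$, let $\phi_\alpha$ describe a disjoint union of models of the $\phi_\beta$ for $\beta<\alpha$, and let $P$ be the union of their distinguished predicates. In both cases (1) is clear.

The sentence $\phi_{\alpha+1}$ describes the following disjoint parts:
\begin{itemize}
\item a model of $\phi_\alpha$, with distinguished predicate $P$;
\item a dense linear order $\Lambda$ without endpoints;
\item for each $y\in\Lambda$, a full $(P,\Lambda_{<y})$-graph;
\item a rich directed system over $(P,\Lambda)$.
\end{itemize}
Its distinguished predicate is $\Lambda$. Given two countable models, the first two parts are isomorphic, and any isomorphism between them extends to the last two parts.

Set $\kappa=\aleph_\alpha$. In every model, $|P|\leq\kappa$ by induction. Hence $|\Lambda_{<y}|\leq\kappa^+$ by Lemma \ref{lem:basic}(2), and $|\Lambda|\leq\kappa^+$ by Lemma \ref{lem:directed}(1). Conversely, take a model of $\phi_\alpha$ of size $\kappa$ with $|P|=\kappa$, and let $\Lambda=\kappa^+\times\mathbb{Q}$ be ordered lexicographically. Theorem \ref{thm:coloring} with $\lambda=\kappa$ and Lemma \ref{lem:directed}(2) extend this to a model of $\phi_{\alpha+1}$ of size $\kappa^+$. So $\phi_{\alpha+1}$ is complete and satisfies (1).

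For (2), let $\eta_\alpha$ describe a model $N$ of $\phi_\alpha$, a new infinite set $X$, and a full $(P,N\cup X)$-graph $V$. As in Section \ref{sec:reform}, this sentence is complete and all permutations of $X$ in its countable model extend to automorphisms. By Lemma \ref{lem:basic}(2), each model has size $|V|\leq\aleph_{\alpha+1}$. If $\alpha<\tau$, then Theorem \ref{thm:coloring} gives a model with $|X|=\aleph_{\alpha+1}$. If $\alpha\geq\tau$, then Lemma \ref{lem:basic}(3) excludes models of size $\aleph_{\alpha+1}$, and Theorem \ref{thm:coloring} gives one with $|X|=\aleph_\alpha$. The last assertion of (2) holds because $\alpha\geq\tau$ implies $\alpha+1\geq\tau$.
\end{proof}

\subsection*{The cardinals $\aleph_n$}

Like \cite{BKL}, we obtain the upper bound from the absence of free sets. We use Kuratowski's theorem \cite{Ku} in the following form. A set $S$ has size at most $\aleph_n$ if and only if there is $G:[S]^{n+1}\to[S]^{<\omega}$ such that every $b\in[S]^{n+2}$ has an element $v$ with $v\in G(b\setminus\{v\})$.

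\begin{definition}
An \emph{$n$-system} over a set $X$ consists of a set $V$ and maps $r:V\to X$ and $F:[V]^{n+1}\to[X]^{<\omega}$ such that every $b\in[V]^{n+2}$ has an element $v$ with $r(v)\in F(b\setminus\{v\})$.
\end{definition}

The values of $F$ lie in $X$ and not in $V$, so $F$ cannot be iterated.

\begin{lemma}\label{lem:nsystem}
Let $0<n<\omega$. If there is a rich $n$-system over $X$, then $|X|\leq\aleph_n$. If $|X|=\aleph_n$, then there is a rich $n$-system of size $\aleph_n$ over $X$.
\end{lemma}

\begin{proof}
In a rich system, $r$ has a right inverse $\ell$. Kuratowski's theorem, applied to $G(u)=F(\ell[u])$, gives $|X|\leq\aleph_n$.

For the second statement, follow the scheme above with $\lambda=\omega_n$. At stage $z$ we have $|z|\leq\aleph_{n-1}$. So there is $G:[z]^n\to[z]^{<\omega}$ such that every $b\in[z]^{n+1}$ has an element $v\in G(b\setminus\{v\})$. For $u\in[z]^n$ with $u\not\subseteq a_z$, set
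\[
F(u\cup\{z\})=r[a_z\cup G(u)].
\]
We have to check the axiom for the sets $b\cup\{z\}$ with $b\in[z]^{n+1}$ and $b\not\subseteq a_z$. If $b$ meets $a_z$, pick $v\in b\cap a_z$. Otherwise pick $v\in b$ with $v\in G(b\setminus\{v\})$. In both cases $u=b\setminus\{v\}$ is not contained in $a_z$, where the second case uses $n>0$. Hence $r(v)\in F(u\cup\{z\})$.
\end{proof}

A rich $n$-system bounds the size of $X$, but not that of $V$. We therefore bound $V$ by another system, and so on.

\begin{proof}[Proof of Theorem \ref{thm:absolute}(3)]
Let $\sigma_n$ state that the universe is the disjoint union of infinite sets $X_k$ for $k<\omega$, and that each $X_{k+1}$ carries a rich $n$-system over $X_k$. By Lemma \ref{lem:nsystem}, all models have size at most $\aleph_n$, and there is a model in which every $X_k$ has size $\aleph_n$. Given two countable models, any bijection between their sets $X_0$ extends, level by level, to an isomorphism. So $\sigma_n$ is complete, and it characterizes $\aleph_n$ homogeneously with the predicate $X_0$.
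\end{proof}

\begin{remark}\label{rem:BKL}
As we understand the construction in \cite{BKL}, its models are locally finite algebras of size $\aleph_n$ without independent subsets of size $n+2$. In such an algebra, a minimal generating set of a finite subalgebra has at most $n+1$ elements. So the finite subalgebras form a lower finite lattice of size $\aleph_n$ and breadth at most $n+1$. Notaro \cite{No} proved that, relative to a Mahlo cardinal, it is consistent that no such lattice exists for any $n\geq2$. The proof above does not need such algebras, and nothing in this paper depends on \cite{BKL}.
\end{remark}

\section{Concluding remarks and open questions}\label{sec:conclusion}

The dependence of Hjorth's proof on the set-theoretic universe is now described by the single ordinal $\tau$, and $\ZFC$ puts no restriction on $\tau$ beyond $1\leq\tau\leq\omega_1$. Absolute characterizations exist for finite $\alpha$ by Theorem \ref{thm:absolute}(3). As noted in \cite{LS}, they also exist for limit $\alpha$; one can take the disjoint union of the $\eta_\beta$ for $\beta<\alpha$.

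For infinite successor ordinals, Theorem \ref{thm:absolute} falls short of the question in \cite{LS}. The order $\Lambda$ has exactly the intended bound, but we can bound the directed system that witnesses this only by the next cardinal. The first open case is the following.

\begin{question}
Is there a complete sentence that provably characterizes $\aleph_{\omega+1}$?
\end{question}

By the stacking argument used for $\sigma_n$, it would suffice to find a sentence as in Theorem \ref{thm:absolute}(1) such that all permutations of $P$ in its countable model extend to automorphisms.

Corollary \ref{cor:hom} covers all uncountable cardinals below $\aleph_{\omega_1}$ except the limit cardinals below $\aleph_\tau$. A positive answer to our last question therefore requires a model with $\tau>\omega$.

\begin{question}
Is it consistent that $\aleph_\omega$ is not homogeneously characterizable?
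\end{question}

\end{document}
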